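\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bL}{\mathbf L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bl}{\mathbf l}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Kcb}{\overline{\Kc}}
\newcommand{\Cc}{\mathcal C}

\title[Antipode of $\bL\times\bH$ by partial sums]
{A short proof of the cancelation free antipode formula for linearized Hopf monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bL$ be the Hopf monoid of linear orders and let $\bH$ be a linearized
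Hopf monoid. Benedetti and Bergeron proved that every coefficient of the
antipode of $\bL\times\bH$ is $0$ or $\pm1$. We derive their theorem directly
from the identity that defines the antipode. That identity shows that each
coefficient is the last term of a sequence whose partial sums are all $0$ or
$1$. The proof needs no involution and no topology, and it gives an explicit
rule for the coefficient.
\end{abstract}

\maketitle

\section*{Introduction}

Takeuchi's formula writes the antipode of a connected Hopf monoid as an
alternating sum in which most terms cancel. Finding what survives is a much
studied problem \cite{HM,BS,AA,CMS,Foissy}, in part because the answer yields
reciprocity theorems. For graphs, it yields Stanley's evaluation of the
chromatic polynomial at $-1$ \cite{HM}.

Benedetti and Bergeron \cite{BB} solved this problem for all Hadamard products
$\bL\times\bH$ with $\bH$ linearized: after like terms are collected, every
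coefficient is $0$ or $\pm1$. These products matter because the Fock functors
satisfy $\Kc(\bH)\cong\Kcb(\bL\times\bH)$ \cite[Theorem~15.13]{AM}, and $\Kcb$
preserves antipodes. Their theorem thus gives an antipode formula for each
graded Hopf algebra $\Kc(\bH)$.

The proof in \cite{BB} has two stages.\footnote{Our numbering and our
description of \cite{BB} follow the 2016 preprint.} First, three lemmas
describe the poset of set compositions that contribute to a coefficient, and
encode it by a non-nesting graph. Then five more lemmas, using two sign
reversing involutions, evaluate a signed sum attached to that graph. The second
stage is a statement about families of intervals, and other forms of it are
known: Greene's theorem on lattices of unions of intervals \cite{Greene},
Gessel's theorem on words with forbidden factors \cite{Gessel}, and the
computation by Castillo, Martin and Samper of the homotopy type of Scrope
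complexes \cite[Section~4]{CMS}, which they apply to the antipode of ordered
generalized permutohedra. The shortest proof that we can assemble from the
literature keeps the first stage and replaces the second by one of these
results.

The goal of this paper is a proof that needs neither stage. We place the
coefficient at the end of a sequence $c_0=1,c_1,\dots,c_m$ of antipode
coefficients. The definition of the antipode shows that each $c_j$ with
$j\ge1$ ends a run of consecutive terms with sum zero. Each partial sum
therefore repeats an earlier one, and so equals $0$ or $1$.

Two of the ingredients have precedents. The sequence is indexed by a chain of
factorizations, which reflects the freeness of $\bL\times\bH$ proved by Aguiar
and Mahajan \cite{AM2} and plays the role of the minimal composition $\Lambda$
of \cite{BB}. Passing to partial sums is a standard way to see that matrices
with consecutive ones are totally unimodular, a fact found in \cite{FG}. We do
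not rely on any of these results.

Section~\ref{s:hopf} recalls the axioms, Section~\ref{s:anti} contains the
theorem and its proof, and Section~\ref{s:ex} gives examples. The separate
formula of \cite{BB} for commutative and cocommutative $\bH$, in terms of
orientations of hypergraphs, is not treated here.

\section{Hopf monoids}\label{s:hopf}

This section only fixes notation; see \cite[Chapter~8]{AM} for the theory. As
in \cite{BB}, the field $\Bbbk$ has characteristic zero and Hopf monoids are
connected, which is the setting of Takeuchi's formula.

\subsection{Hopf monoids and the antipode}
A connected Hopf monoid $\bK$ has a vector space $\bK[I]$ for each finite set
$I$, with $\bK[\emptyset]=\Bbbk$. For $I=P\sqcup Q$ it has a product
$\mu_{P,Q}\colon\bK[P]\otimes\bK[Q]\to\bK[I]$, which we write by juxtaposition,
and a coproduct $\Delta_{P,Q}\colon\bK[I]\to\bK[P]\otimes\bK[Q]$. These maps
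are associative, coassociative and compatible. They are the canonical
identifications when $P$ or $Q$ is empty. The antipode is defined by $S(1)=1$
and
\begin{equation}\label{e:S}
 \sum_{P\sqcup Q=I}\mu_{P,Q}\,(S\otimes\mathrm{id})\,\Delta_{P,Q}=0
 \qquad(I\neq\emptyset).
\end{equation}
Iterating \eqref{e:S} gives Takeuchi's formula
$S=\sum_{A\models I}(-1)^{\ell(A)}\mu_A\Delta_A$. Here $A$ runs over the
compositions of $I$ into nonempty parts, $\ell(A)$ is the number of parts, and
$\mu_A$, $\Delta_A$ are the iterated product and coproduct.

\subsection{Linearized Hopf monoids}
We call $\bK$ \emph{linearized} in a basis $\bk$ if each product of basis
elements is a basis element, and each coproduct of a basis element is either
zero or a tensor of two basis elements. For $u\in\bk[I]$ and any set $P$, write
\[
 \Delta_{I\cap P,\,I\setminus P}(u)=u|_P\otimes u/_P,
\]
where $u|_P$ and $u/_P$ are both basis elements or both zero. We also put
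$0|_P=0/_P=0$. In this notation the axioms give the following rules.
\begin{enumerate}
\item[(R1)] \emph{Connectedness.} If $I\subseteq P$, then $u|_P=u$ and
$u/_P=1$. If $I\cap P=\emptyset$, then $u|_P=1$ and $u/_P=u$.
\item[(R2)] \emph{Compatibility.} We have $(ab)|_P=(a|_P)(b|_P)$ and
$(ab)/_P=(a/_P)(b/_P)$.
\item[(R3)] \emph{Coassociativity.} For $P\subseteq Q$, each of the equalities
$(u|_Q)|_P=u|_P$ and $(u/_P)/_Q=u/_Q$ holds whenever its left side is nonzero.
\end{enumerate}
For (R3), compare factors in the coassociativity axiom
\[
 (u|_Q)|_P\otimes(u|_Q)/_P\otimes u/_Q
 =u|_P\otimes(u/_P)|_Q\otimes(u/_P)/_Q .
\]

\subsection{The Hadamard product with $\bL$}
The basis $\bl[I]$ of $\bL[I]$ consists of the linear orders on $I$. The
product concatenates orders and the coproduct restricts them. If $\bH$ is
linearized in $\bh$, the Hadamard product $\bL\times\bH$ is the Hopf monoid
with basis $\bl[I]\times\bh[I]$ and componentwise operations
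\cite[Section~8.13]{AM}. It is again linearized.

\section{Antipode for $\bL\times\bH$}\label{s:anti}

Let $\bH$ be any linearized Hopf monoid. It need not be commutative or
cocommutative, and its coproduct may vanish on basis elements. Put
$\bk=\bl\times\bh$.

\subsection{The antipode formula}
Fix $u=(\alpha,x)$ and $v=(\beta,y)$ in $\bk[I]$. By Takeuchi's formula, the
coefficient of $v$ in $S(u)$ is
\[
 c_{\alpha,x}^{\beta,y}=\sum_{A\in\Cc_{\alpha,x}^{\beta,y}}(-1)^{\ell(A)},
 \qquad\text{where}\quad
 \Cc_{\alpha,x}^{\beta,y}=\{A\models I:\mu_A\Delta_A(u)=v\}.
\]

Suppose that $v=ab$ with $a\in\bk[P]$ and $b\in\bk[I\setminus P]$. Then $P$ is
an initial segment of $\beta$. Also $a=v|_P$ and $b=v/_P$ by (R1) and (R2), so
$P$ determines $a$ and $b$. We can therefore list \emph{all} such
factorizations as
\begin{equation}\label{e:list}
 v=a_ib_i\quad(0\le i\le m),\qquad a_i\in\bk[P_i],\qquad
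 \emptyset=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_m=I .
\end{equation}
Put $u_j=u|_{P_j}$. For $0\le i<j\le m$, call the pair $(i,j)$ \emph{matched}
if
\[
 (u_j/_{P_i})\,b_j=b_i .
\]
Informally, $u$ and $v$ agree between $P_i$ and $P_j$. For $1\le j\le m$, let
$f(j)$ be the largest $i<j$ such that $(i,j)$ is not matched, and let $f(j)=-1$
if there is no such $i$. Since $f(j)<j$, the conditions
\begin{equation}\label{e:s}
 s_{-1}=0,\qquad s_0=1,\qquad s_j=s_{f(j)}\quad(1\le j\le m)
\end{equation}
define numbers $s_j\in\{0,1\}$.

The following is \cite[Theorem~2.1]{BB}, with the coefficient made explicit.

\begin{theorem}\label{t:main}
Let $\bH$ be a Hopf monoid linearized in $\bh$. For all
$(\alpha,x)\in(\bl\times\bh)[I]$,
\[
 S(\alpha,x)=\sum_{(\beta,y)\in(\bl\times\bh)[I]}
 c_{\alpha,x}^{\beta,y}\,(\beta,y),
 \qquad\text{with}\quad
 c_{\alpha,x}^{\beta,y}=s_m-s_{m-1}\in\{0,1,-1\}.
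\]
\end{theorem}

\subsection{Proof of Theorem~\ref{t:main}}
We need one observation.

\begin{lemma}\label{l:run}
If $(i,j)$ is matched and $i<k<j$, then $(k,j)$ is matched. Hence $(i,j)$ is
matched exactly when $f(j)<i<j$.
\end{lemma}

\begin{proof}
We have $a_kb_k=a_ib_i=a_i\,(u_j/_{P_i})\,b_j$. Apply $/_{P_k}$ to both ends.
Since $P_i\subseteq P_k\subseteq P_j$, rules (R1) and (R2) give
$b_k=\big((u_j/_{P_i})/_{P_k}\big)\,b_j$. This element is nonzero, so it equals
$(u_j/_{P_k})\,b_j$ by (R3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $c_j$ be the coefficient of $a_j$ in $S(u_j)$, so that $c_0=1$ and
$c_m=c_{\alpha,x}^{\beta,y}$. For $1\le j\le m$, apply \eqref{e:S} to $u_j$
(which may be zero) and multiply on the right by $b_j$:
\[
 S(u_j)\,b_j+\sum_{P\subsetneq P_j}S(u_j|_P)\,(u_j/_P)\,b_j=0 .
\]
Take the coefficient of $v$. The first term contributes $c_j$. The term indexed
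by $P$ is a linear combination of products $a\,(u_j/_P)\,b_j$ with
$a\in\bk[P]$. By \eqref{e:list}, such a product equals $v$ exactly when $P=P_i$
and $a=a_i$ for a matched pair $(i,j)$. In that case $u_j/_{P_i}\ne0$, so
$u_j|_{P_i}=u_i$ by (R3), and the term contributes $c_i$. By
Lemma~\ref{l:run} we obtain
\begin{equation}\label{e:run}
 c_{f(j)+1}+\dots+c_{j-1}+c_j=0 .
\end{equation}
So the partial sums $c_0+\dots+c_j$, starting with the empty sum at $j=-1$,
satisfy \eqref{e:s}. They are therefore the numbers $s_j$, and
$c_m=s_m-s_{m-1}$.
\end{proof}

\begin{remark}
To compute a coefficient, iterate $f$ starting from $m$ and from $m-1$, and stop
at $0$ or $-1$. The coefficient is $1$ if only the first walk ends at $0$, it
is $-1$ if only the second does, and it is $0$ otherwise.
\end{remark}

\begin{remark}
Linear orders were used only to see that the sets $P_i$ in \eqref{e:list} form
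a chain. In any linearized Hopf monoid, a basis element $v$ with this property
has coefficient $0$ or $\pm1$ in the antipode of every basis element.
\end{remark}

\section{Some examples}\label{s:ex}

\subsection{The Hopf monoid of graphs}
In the Hopf monoid $\bG$ of simple graphs, the product is disjoint union and
the coproduct takes induced subgraphs. For $\bL\times\bG$, the $P_i$ are the
initial segments of $\beta$ that no edge of $y$ crosses. A pair $(i,j)$ is
matched when $(\alpha,x)$ and $(\beta,y)$ induce the same ordered graph on
$P_j\setminus P_i$.

\begin{example}
Let $\alpha=\beta=12\cdots n$. Let $x$ have the edges $\{i,i+2\}$ for
$1\le i\le n-2$, and let $y$ have no edges. The set
$\Cc_{\alpha,x}^{\beta,y}$ consists of the ways to cut $\beta$ into intervals
of size $1$ or $2$, so its size is a Fibonacci number. Here $m=n$, $f(1)=-1$,
and $f(j)=j-3$ for $j\ge2$. Thus $s_j=1$ exactly when $3$ divides $j$. The
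coefficient is $1$, $-1$ or $0$ according as $n\equiv0$, $1$ or $2\pmod 3$.
\end{example}

\begin{example}
In \cite[Example~2.5]{BB}, the orders are $\alpha=abcdefgh$ and
$\beta=abdefghc$. The edges of $x$ are $ac,bd,be,bg,eg,fh$, and those of $y$
are $bd,be$. The sets $P_j\setminus P_{j-1}$ are $a,bde,f,g,h,c$. So $m=6$, and
the values of the function $f$ at $1,\dots,6$ are $-1,-1,-1,1,2,4$. The two
walks are $6\to4\to1\to-1$ and $5\to2\to-1$, and the coefficient is $0$. This
agrees with the signed count $1-4+4-1$ of the ten compositions displayed there.
\end{example}

\subsection{Non-nesting graphs}
The same rule evaluates the sums $c(G)$ that occupy the second stage of
\cite{BB}. Let $G$ be a graph on $\{1,\dots,m\}$. Let $c_j$ be the sum of
$(-1)^k$ over all ways to cut $\{1,\dots,j\}$ into $k$ intervals, none of which
contains an edge; thus $c_0=1$ and $c_m=c(G)$. Define $f(j)+1$ to be the
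largest left endpoint of an edge contained in $\{1,\dots,j\}$, or $0$ if there
is no such edge. Sorting the terms of $c_j$ by their last interval gives
\eqref{e:run}. Hence $c(G)=s_m-s_{m-1}$, with $s_j$ as in \eqref{e:s}.

\end{document}
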